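# Stationary solutions of linear delay and autoregressive equations without moments or causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a Lévy-driven linear delay equation with fading, possibly infinite, memory to have a strictly stationary solution. Neither the noise nor the solution needs any moment. The solution need not be causal, and the characteristic function may vanish on the imaginary axis. Every stationary solution is an explicit moving average plus a homogeneous solution that is independent of the noise. For arbitrary delay measures this decomposition holds under a logarithmic moment, and a counterexample shows that it can fail otherwise. In discrete time it holds with no such restriction, for AR(∞) equations and for all spatial ARMA equations.

## 1. The problem and the results

Let $\eta$ be a finite signed measure on $[0,\infty)$. Let $L$ be a nondeterministic two-sided Lévy process with Lévy measure $\nu$. We study

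$$dX_t=(\eta*X)(t)\,dt+dL_t,\qquad (\eta*X)(t)=\int_{[0,\infty)}X_{t-u}\,\eta(du).\tag{1}$$

Put

$$h(z)=z-\int e^{-zu}\eta(du),\qquad w(s)=|\eta|([s,s+1]),\qquad W(X)=\int_{\mathbb R}|X_{-s}|\,w(s)\,ds .$$

A *stationary solution* is a strictly stationary càdlàg process $X$, possibly on an extended probability space, such that $W(X)<\infty$ a.s. and (1) holds in integrated form. Since $W(X)=\int_0^1|\eta|*|X|$, this only asks that the drift converge absolutely. The increments of $L$ are determined by $X$, so they are jointly stationary with $X$.

### What was known

- Gushchin and Küchler [8] treat compactly supported $\eta$ and solutions whose past is independent of the future noise. Such a solution exists if and only if $h\ne0$ on $\{\operatorname{Re}z\ge0\}$ and $\mathbb E\log^+|L_1|<\infty$.
- Brockwell and Lindner [4, 5] give criteria with no moment or causality assumption for CARMA and ARMA equations. These have a finite-dimensional state space.
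- Basse-O'Connor, Nielsen, Pedersen and Rohde [2] allow unbounded delay. They obtain a unique integrable stationary solution if the noise is integrable, $\eta$ has a second moment, and $h(iy)\neq0$ for all real $y$. They also allow noise with dependent increments, which we do not.
- Appleby and Krol [1] and Davis, Nielsen and Rohde [6] construct square integrable long-memory solutions for special kernels with $h(0)=0$.
- On $\mathbb Z^d$, Drapatz [7] characterizes the existence of ARMA solutions that are assumed to be absolutely convergent moving averages. He also gives necessary conditions for causal solutions.
- Bou-Rabee [3] recently proved that every stationary harmonic function on $\mathbb Z^d$ is a.s. constant in space.

To my knowledge, no general criterion was known for infinite delay or for $\mathbb Z^d$ with $d\geq2$. The difficulty is necessity: one must exclude heavy-tailed solutions that depend nonlinearly on the whole noise.

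### Delay equations

Write $\hat f(y)=\int e^{-iyt}f(t)\,dt$. The first condition is

$$\int_{\mathbb R}|h(iy)|^{-2}\,dy<\infty .\tag{C1}$$

Under (C1), define $g\in L^2$ by $\hat g(y)=1/h(iy)$. Then $g'=\eta*g+\delta_0$, so $g$ has a bounded càdlàg version. Put

$$\Gamma(x,s)=\int|xg(s-u)|\,1\{|xg(s-u)|>1\}\,w(u)\,du .$$

The remaining conditions are

$$\iint 1\wedge (xg(s))^2\,\nu(dx)\,ds<\infty,\tag{C2}$$

$$\iint 1\wedge\Gamma(x,s)\,\nu(dx)\,ds<\infty,\tag{C3}$$

$$\text{if }h(0)=0,\text{ then }L_t/t\to0\text{ in probability as }t\to\infty.\tag{C4}$$

Let $\tau(x)=x1\{|x|\le1\}$. Let $L^{G}$ be the Brownian part of $L$, and let $J$ and $\tilde J$ be its jump measure and compensated jump measure. Under (C1) and (C2), let $M$ be a measurable version of

$$M_t=\int g(t-r)\,dL^G_r+\iint\tau(xg(t-r))\,\tilde J(dx,dr)+\iint xg(t-r)1\{|xg(t-r)|>1\}\,J(dx,dr).$$

This is the moving average $\int g(t-r)\,dL_r$, centred so that it converges (compare [10]).

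We say that $\eta$ has **fading memory** if there are $C$ and $s_0\geq0$ such that $w(t)\le Cw(s)$ whenever $t\ge s\ge s_0$. This imposes no rate of decay. It covers bounded delays, CARMA kernels, and all kernels whose modulus is eventually decreasing or regularly varying.

**Theorem 1.** *Suppose $\eta$ has fading memory. Then (1) has a stationary solution if and only if (C1)–(C4) hold. In that case there is a constant $m$ such that the stationary solutions are exactly the processes*
$$X=M+m+Y,$$
*where $Y$ is a stationary solution of $dY=(\eta*Y)\,dt$ that is independent of $L$. The solution is unique if and only if $h(iy)\ne0$ for all real $y$.*

**Theorem 2.** *Let $\eta$ be arbitrary.*

1. *If $X$ is a stationary solution with $\mathbb E\log^+W(X)<\infty$, then (C1)–(C3) hold and $X-M$ is independent of $L$.*
2. *An integrable stationary solution exists if and only if (C1) holds, $\iint|xg(s)|\wedge|xg(s)|^2\,\nu(dx)\,ds<\infty$, and $\mathbb EL_1=0$ in case $h(0)=0$. It is unique among integrable solutions if and only if $h(iy)\neq0$ for all real $y$.*

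Part 2 settles the problem of [2] for Lévy noise, with no assumption on $\eta$. The next theorem shows that fading memory and the logarithmic moment cannot both be dropped.

**Theorem 3.** *For every $L$ and every $\varepsilon\in(0,1/2)$ there is a signed measure $\kappa$ on $[0,\infty)$ with $\int e^{2u}|\kappa|(du)<\varepsilon$ such that (1) with $\eta=-\delta_0+\kappa$ has a stationary solution. If $\mathbb E\log^+|L_1|=\infty$, then (C2) fails for this $\eta$.*

**Example.** Let $h(z)=z+(z/(1+z))^\gamma$ with $0<\gamma<1$. Both summands are complete Bernstein functions. Hence $\eta+\delta_0$ has a decreasing density, and $1/h$ is the Laplace transform of a decreasing function. By Karamata's theorem that function is asymptotic to $ct^{\gamma-1}$. Theorem 1 shows that a stationary solution exists exactly when
$$\gamma<\tfrac12,\qquad \mathbb E|L_1|^{1/(1-\gamma)}<\infty,\qquad \mathbb EL_1=0 .$$

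### AR(∞) and spatial ARMA equations

Let $(Z_t)_{t\in\mathbb Z^d}$ be real, i.i.d. and nonconstant. Let $\alpha\in\ell^1(\mathbb Z^d)$ be real with $\hat\alpha\ne0$ a.e. The last condition is automatic if $\alpha\neq0$ is finitely supported, or is one-sided on $\mathbb Z$. Let $\beta$ be real and finitely supported. A stationary solution of

$$\alpha*X=\beta*Z+c\tag{2}$$

is a field $X$, jointly stationary with $Z$, for which the left side converges absolutely a.s. and (2) holds. Joint stationarity is no restriction for existence, since one can resample $Z$ from its conditional law given $\beta*Z$.

In this setting (C1) means $\hat g:=\hat\beta/\hat\alpha\in L^2$. In (C2), (C3) and $W$, take $w=|\alpha|$, let $\nu$ be the law of $Z_0$, and sum over $s$ and $u$. If $\alpha$ is finitely supported, (C2) implies (C3). Put
$$M_t=\sum_k\big(g_kZ_{t-k}-\mathbb E\,\tau(g_kZ_0)\big).$$

**Theorem 4.** *Equation (2) has a stationary solution for some intercept $c$ if and only if (C1)–(C3) hold. For every stationary solution, $X-M$ is independent of $Z$. Under (C1)–(C3), every $c$ is possible if $\hat\alpha(0)\ne0$, and $c=0$ is possible if $Z_0$ is symmetric.*

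We do not determine all possible intercepts when $\hat\alpha(0)=0$. For the discrete Laplacian $\Delta$, the theorem of [3] supplies this last step.

**Corollary 5.** *The equation $\Delta X=Z$ on $\mathbb Z^d$ has a stationary solution if and only if $d\ge5$, $\mathbb E|Z_0|^{d/(d-2)}<\infty$ and $\mathbb EZ_0=0$.*

### Method

In a large window, a solution is a linear function of the noise plus a remainder. The remainder may be enormous, but it lies close to one of few subspaces of small dimension. Counting dimensions therefore replaces moment estimates.

The definition below is inspired by mean dimension [9]. The independence statement is an analogue of Furstenberg's disjointness of independent and zero-entropy processes [12].

## 2. A linearization theorem

Let $\mathbb G$ be $\mathbb R$ (then $d=1$) or $\mathbb Z^d$, and let $\|\cdot\|$ be the norm of real $L^2(\mathbb G)$. Put
$$\Lambda_N=[0,N)^d\cap\mathbb G,\qquad n=N^d,\qquad \mathcal H_N=L^2(\Lambda_N).$$
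Let $P$ be multiplication by $1_{\Lambda_N}$, and let $P^\perp=I-P$.

**Operators.** On $\mathbb Z^d$, take $\alpha,\beta$ from (2). On $\mathbb R$, put $k_0(t)=e^{-t}1\{t\ge0\}$ and
$$\alpha=\delta_0-k_0-k_0*\eta,\qquad\text{so that}\qquad \hat\alpha(y)=\frac{h(iy)}{1+iy}.$$
Let $\beta$ be $k_0$ or $\varphi*k_0$, where $\varphi$ is a centred Gaussian density. The function $h(z)/(1+z)$ is bounded, analytic and not identically zero in the right half-plane, so $\hat\alpha\neq0$ a.e. Also $\hat\alpha(y)\to1$ as $|y|\to\infty$.

Let $A$ and $B$ be convolution with $\alpha$ and $\beta$, and let $A_N=PAP$. For $0<\delta<1$:

- $\Pi_\delta$ is the Fourier projection onto $\{|\hat\alpha|\le\delta\}$.
- $\mu(\delta)$ is the Plancherel measure of this set, so $\mu(\delta)\to0$ as $\delta\to0$.
- $G_\delta$ is convolution with the function $g_\delta$ defined by $\hat g_\delta=(\hat\beta/\hat\alpha)1\{|\hat\alpha|>\delta\}$.

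If $K$ is convolution with $k\in L^2$, a direct computation of Hilbert–Schmidt norms gives

$$\|KP\|_{HS}^2=n\|k\|^2,\qquad \|PKP^\perp\|^2_{HS}+\|P^\perp KP\|^2_{HS}=o(n).\tag{3}$$

The second relation also holds for $K=A$.

**Truncated noise.** Fix a large $R$. We define a random linear functional $\xi$ and a σ-field $\mathcal G=\mathcal G_R$.

- On $\mathbb R$, $\xi(f)$ is the integral of $f$ against $L^G$ plus the compensated jumps of size at most $R$. The σ-field $\mathcal G$ is generated by the larger jumps.
- On $\mathbb Z^d$, let $I_t=1\{|Z_t|\le R\}$ and $\xi(f)=\sum_tf_tI_t(Z_t-\mathbb E[Z_0\mid I_0=1])$. The σ-field $\mathcal G$ is generated by the variables $(1-I_t)Z_t$.

For $R$ large the truncated noise is nondegenerate, so there are $C,c>0$ with

$$\mathbb E\,\xi(f)^2\le C\|f\|^2,\qquad \mathbb E\,\big|\mathbb E[e^{i\xi(f)}\mid\mathcal G]\big|\le\exp\Big(-c\int f^2\,1\{|f|\le c\}\Big).\tag{4}$$

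On $\mathbb R$ the second bound follows from the Lévy–Khintchine formula. On $\mathbb Z^d$ its left side equals $\prod_t(1-p+p|\phi_R(f_t)|)$, where $p=\mathbb EI_0$ and $\phi_R$ is the characteristic function of $Z_0$ given $I_0=1$.

Write $(k*\xi)(t)=\xi(k(t-\cdot))$. For a Hilbert–Schmidt operator $K$, define $K\xi$ by $\langle K\xi,u\rangle=\xi(K^*u)$. Then $\mathbb E\|K\xi\|^2\le C\|K\|_{HS}^2$.

**Definition.** Let $V_N$ be random elements of $\mathcal H_N$. We write $\operatorname{mdim}V\le s$ if, for every $\varepsilon>0$ and all large $N$, there exist

- a $\mathcal G$-measurable $S\in\mathcal H_N$, and
- a deterministic family $\mathcal F$ of at most $e^{\varepsilon n}$ subspaces of $\mathcal H_N$, each of dimension at most $(s+\varepsilon)n$,

such that
$$\mathbb P\Big(\min_{F\in\mathcal F}\operatorname{dist}(V_N-S,F)\le\varepsilon\sqrt n\Big)\ge1-\varepsilon .$$

Such bounds add when sequences are added. A sequence has $\operatorname{mdim}$ zero if it is $\mathcal G$-measurable or has norm $o_{\mathbb P}(\sqrt n)$.

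**Theorem 6.** *Let $X$ have locally square integrable paths and be jointly stationary with the noise. Suppose that*
$$\operatorname{mdim}(A_NPX-PB\xi)=0.\tag{5}$$
*Then $\hat\beta/\hat\alpha=\hat g_0$ for some $g_0\in L^2$, and $X-g_0*\xi$ is conditionally independent of the noise given $\mathcal G$.*

## 3. Proof of Theorem 6

### 3.1 The remainder has small dimension

**Lemma 7.** *If $\operatorname{mdim}(A_NV_N)\le s$, then $\operatorname{mdim}V\le s$.*

*Proof.* For $f\in\mathcal H_N$, Plancherel's theorem gives
$$\delta^2\|f\|^2\le\|A_Nf\|^2+\|P^\perp APf\|^2+\delta^2\|\Pi_\delta Pf\|^2 .$$
Let $D$ be the spectral subspace of $A_N^*A_N$ in $\mathcal H_N$ for $[0,\delta^2/4]$. Summing over an orthonormal basis of $D$ and using (3) gives $\dim D\le(2\mu(\delta)+o(1))n$.

There is an operator $A^\dagger$ of norm at most $2/\delta$ such that $I-A^\dagger A_N$ is the projection onto $D$. Replace $S$ by $A^\dagger S$ and each $F$ by $A^\dagger F+D$. This multiplies distances by at most $2/\delta$. Now choose first $\delta$ and then $\varepsilon$ small. ∎

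**Lemma 8.** *Under (5), $\operatorname{mdim}(PX-PG_\delta\xi)\le2\mu(\delta)$.*

*Proof.* Write $\Pi=\Pi_\delta$ and $U=P\Pi B\xi$. Since $AG_\delta=B-\Pi B$,
$$A_N(PX-PG_\delta\xi)=(A_NPX-PB\xi)+U+PAP^\perp G_\delta\xi .$$
By (3), the last term has norm $o_{\mathbb P}(\sqrt n)$. So does $(I-P\Pi P)U=P\Pi P^\perp\Pi B\xi$.

The positive operator $P\Pi P$ has trace $\mu(\delta)n$, so it has at most $2\mu(\delta)n$ eigenvalues above $1/2$. The vector $U$ is within $o_{\mathbb P}(\sqrt n)$ of the span of the corresponding eigenvectors. Apply Lemma 7. ∎

### 3.2 A small-ball estimate

The next proof uses the Fourier method of Esseen and Halász.

**Lemma 9.** *For each $K$ there is $c_0>0$ such that the following holds for all large $r$. Let $V\subset L^2$ be an $r$-dimensional subspace on which $\|f\|_\infty\le K\|f\|$. Let $\ell$ be a $\mathcal G$-measurable linear functional on $V$. Then*
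$$\mathbb P\big(|\xi(f)-\ell(f)|\le c_0\sqrt r\,\|f\|\text{ for all }f\in V\big)\le2e^{-c_0r}.$$

*Proof.* Take an orthonormal basis $(f_i)$ of $V$. Then $v=\sum f_i^2$ satisfies $v\le K^2$ a.e. and $\int v=r$. Let $\zeta=(\xi(f_i)-\ell(f_i))_{i\le r}$. Let $\gamma$ be an independent standard Gaussian vector in $\mathbb R^r$. With $c$ from (4), put
$$\rho(u)=\min\big(|u|,(c-|u|)_+\big),\qquad \Phi(\gamma)=\Big\|\rho\Big(\sum_i\gamma_if_i\Big)\Big\|.$$
By (4),
$$\mathbb Ee^{-|\zeta|^2/2}=\mathbb Ee^{i\gamma\cdot\zeta}\le\mathbb Ee^{-c\Phi(\gamma)^2}.$$

The variable $\sum\gamma_if_i(t)$ is centred Gaussian with variance $v(t)\le K^2$. Hence $\mathbb E\Phi^2\ge c_1\int v=c_1r$, where $c_1>0$ depends only on $c$ and $K$. Since $\Phi$ is 1-Lipschitz, Gaussian concentration gives $\mathbb P(\Phi^2\le c_1r/4)\le e^{-c_2r}$ for large $r$.

Thus $\mathbb Ee^{-|\zeta|^2/2}\le2e^{-c_3r}$. By Markov's inequality, $\mathbb P(|\zeta|\le c_0\sqrt r)\le2e^{(c_0^2/2-c_3)r}$. Take $c_0$ small. ∎

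### 3.3 The transfer function is square integrable

We observe $X$ only on a sparse grid. This makes it affordable to sum over all possible locations of its large values.

On $\mathbb Z^d$ let $\chi=1_{\{0\}}$. On $\mathbb R$ let $\chi=b^{-1/2}1_{[0,b)}$, with $b\le1$ so small that $\hat\chi$ has no zero on the compact set $\{|\hat\alpha|\le1/2\}$. Suppose that $\hat\beta/\hat\alpha\notin L^2$. Then $\|G_\delta^*\chi\|\to\infty$ as $\delta\to0$.

There is a constant $K_0$, independent of $\delta$, such that

$$\|G_\delta^*u\|_\infty\le K_0\big(\|G_\delta^*u\|+\|u\|\big).\tag{6}$$

On $\mathbb Z^d$ this is trivial. On $\mathbb R$ we have $|\hat g_\delta(y)|\le2/|y|$ outside a fixed interval. Split the Fourier inversion integral there and use Cauchy–Schwarz on each part.

Choose constants in the following order.

1. Take $c_0$ from Lemma 9 with $K=2K_0$.
2. Take $\theta\in(0,1/10)$ such that every finite set $T$ has at most $e^{c_0|T|/8}$ subsets of size at most $\theta|T|$.
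3. Take $K_1$ with $\mathbb P(|\langle X,\chi\rangle|>K_1)\le\theta/4$.
4. Take $\delta_0$ with $\sigma:=\|G_{\delta_0}^*\chi\|\ge\max(2,\,3(K_1+1)/c_0)$.
5. Put $q(t)=\langle G_{\delta_0}G_{\delta_0}^*\chi,\chi(\cdot-t)\rangle$. This is square summable over $\mathbb Z^d$ by Bessel's inequality. Take an integer $k$ with $\sum_{t\in k\mathbb Z^d\setminus\{0\}}q(t)^2\le\sigma^4/20$.

Let $N$ be a multiple of $k$, and let $T=\Lambda_N\cap k\mathbb Z^d$, so $|T|=n/k^d$. For $a\in\mathbb R^T$ put $\chi_a=\sum_ta_t\chi(\cdot-t)$. Then $\chi_a\in\mathcal H_N$ and $\|\chi_a\|=|a|$.

The matrix $(q(t-t'))_{t,t'\in T}$ differs from $\sigma^2I$ by at most $\sigma^4|T|/20$ in squared Hilbert–Schmidt norm. So fewer than $|T|/10$ of its eigenvalues are below $\sigma^2/4$. Hence there is a subspace $\mathcal A\subset\mathbb R^T$ of dimension at least $0.9|T|$ such that

$$\|G_\delta^*\chi_a\|\ge\|G_{\delta_0}^*\chi_a\|\ge\sigma|a|/2\qquad(a\in\mathcal A,\ \delta\le\delta_0).\tag{7}$$

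Now choose $\delta\le\delta_0$ and $\varepsilon\le1/4$, independent of $N$, so small that
$$(2\mu(\delta)+\varepsilon)n\le|T|/10,\qquad\varepsilon n\le c_0|T|/8,\qquad\varepsilon^2n\le|T|.$$
Take $S$ and $\mathcal F$ from Lemma 8. By that lemma and Markov's inequality, with probability at least $1/2$ there are $F\in\mathcal F$ and $T'\subset T$ with $|T'|\le\theta|T|$ such that

$$\operatorname{dist}(PX-PG_\delta\xi-S,F)\le|T|^{1/2},\qquad|\langle X,\chi(\cdot-t)\rangle|\le K_1\quad(t\in T\setminus T').\tag{8}$$

Fix a deterministic pair $(F,T')$ and put
$$V=\{G_\delta^*\chi_a:\ a\in\mathcal A,\ \chi_a\perp F,\ a|_{T'}=0\}.$$
By (7), $V$ has dimension $r\ge|T|/2$. By (6) and (7), $\|f\|_\infty\le2K_0\|f\|$ on $V$. If (8) holds for this pair, then every $f=G_\delta^*\chi_a\in V$ satisfies
$$|\xi(f)+\langle S,\chi_a\rangle|\le(K_1+1)|T|^{1/2}|a|\le c_0\sqrt r\,\|f\|.$$
By Lemma 9 this has probability at most $2e^{-c_0|T|/2}$.

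There are at most $e^{c_0|T|/4}$ pairs. So $1/2\le2e^{-c_0|T|/4}$, which is false for large $N$. Therefore $\hat\beta/\hat\alpha=\hat g_0\in L^2$.

### 3.4 Conditional independence

Let $Y=X-g_0*\xi$. We have $\mathbb E\|P((g_0-g_\delta)*\xi)\|^2\le Cn\|g_0-g_\delta\|^2$, and $g_\delta\to g_0$ in $L^2$. So Lemma 8 gives $\operatorname{mdim}PY=0$.

Let $u_1,\dots,u_k\in L^2$ be compactly supported, and let $y_j$ be a number that is not an atom of $\langle Y,u_j\rangle$. Put
$$\Phi(Y)=1\{\langle Y,u_j\rangle\le y_j\text{ for all }j\}.$$
Let $\Psi$ be a function of the noise in a bounded window, with $|\Psi|\le1$ and $\mathbb E[\Psi\mid\mathcal G]=0$.

It suffices to prove $\mathbb E[\Phi\Psi]=0$. Indeed, conditioning on $\mathcal G$ preserves dependence on a bounded window. Approximation and a monotone class argument then give $\mathbb E[\Phi\mid\text{noise}]=\mathbb E[\Phi\mid\mathcal G]$ for every bounded function $\Phi$ of $Y$.

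Let $\Phi_t,\Psi_t$ denote the translates by $t\in\mathbb Z^d$. Let $T$ now be the set of $t$ for which all $u_j(\cdot-t)$ are supported in $\Lambda_N$, so $|T|\sim n$. Take $S,\mathcal F$ from the definition of $\operatorname{mdim}PY=0$.

As $v$ ranges over $S+F$, the vector $(\Phi_t(v))_{t\in T}$ is determined by $k|T|$ affine inequalities in at most $\varepsilon n$ variables. It therefore takes at most $\sum_{i\le\varepsilon n}\binom{k|T|}i$ values [11, Ch. 4]. Over all $F\in\mathcal F$ we get a $\mathcal G$-measurable set of at most $e^{\varepsilon'n}$ vectors, where $\varepsilon'\to0$ as $\varepsilon\to0$.

Given $\mathcal G$, the $\Psi_t$ are centred, bounded and finitely dependent. Split them into a bounded number of independent families and apply Hoeffding's inequality. For every $\lambda>0$,

$$\mathbb P\Big(\sup_{F\in\mathcal F,\ v\in S+F}\Big|\sum_{t\in T}\Phi_t(v)\Psi_t\Big|>\lambda n\Big)\le Ce^{(\varepsilon'-c\lambda^2)n}.\tag{9}$$

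Suppose $\|PY-v\|\le\varepsilon\sqrt n$. If $\Phi_t(v)\ne\Phi_t(Y)$, then one of the following holds for some $j$:

- $|\langle PY-v,u_j(\cdot-t)\rangle|>\sqrt\varepsilon$. This happens for at most $C\varepsilon n$ sites $t$.
- $|\langle Y,u_j(\cdot-t)\rangle-y_j|\le\sqrt\varepsilon$. The probability of this does not depend on $t$ and tends to $0$ with $\varepsilon$.

By stationarity, $\mathbb E[\Phi\Psi]=|T|^{-1}\mathbb E\sum_t\Phi_t(Y)\Psi_t$. Use (9), and let first $N\to\infty$ and then $\varepsilon\to0$. This gives $|\mathbb E[\Phi\Psi]|\le\lambda$. Since $\lambda$ is arbitrary, Theorem 6 follows. ∎

## 4. Application to the equations

**Proposition 10.** *Let $X$ be a stationary solution in the setting of Theorem 1, Theorem 2(1) or Theorem 4. Then (C1) holds, and for every large $R$ the process $X-g*\xi$ is conditionally independent of the noise given $\mathcal G_R$.*

*Proof.* We verify (5).

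**The lattice.** Up to a $\mathcal G$-measurable term, $A_NPX-PB\xi$ is the vector
$$t\mapsto-\sum_{s\notin\Lambda_N}\alpha_{t-s}X_s .$$
By stationarity and absolute convergence, the expected fraction of $t\in\Lambda_N$ at which its modulus exceeds $\varepsilon$ tends to $0$. So (5) holds, with $\mathcal F$ the family of coordinate subspaces whose dimension is at most a sufficiently small multiple of $n$.

**Continuous time.** Let $E=\eta*(X1_{(-\infty,0)})$ be the influence of the past. For integers $j\geq0$,
$$\int_j^{j+1}|E|\le b_j:=\int_0^\infty|X_{-s}|\,w(s+j)\,ds\ \overset{d}{=}\ \int_j^\infty|X_{-s}|\,w(s)\,ds .$$
So $b_j\to0$ in probability, and $b_j$ is stochastically dominated by $W(X)$. Equation (1) gives the following identity of distributions:

$$(\delta_0'-\eta)*PX=P\,dL+PE+X_0\delta_0-X_N\delta_N-1_{[N,\infty)}(\eta*PX).\tag{10}$$

**Fading memory.** In this case

$$\sup_jb_j\le|\eta|(\mathbb R)\int_0^{s_0}|X_{-s}|\,ds+CW(X)<\infty,\qquad\text{so}\qquad\sum_{j<N}(b_j+b_j^2)=o_{\mathbb P}(N).\tag{11}$$

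Convolve (10) with $\beta=k_0$ and restrict to $\Lambda_N$. The left side becomes $A_NPX$. On the right:

- $P\,dL$ gives $PB\xi-PBP^\perp\xi$ plus a $\mathcal G$-measurable term, and $\|PBP^\perp\xi\|=o_{\mathbb P}(\sqrt N)$.
- $PE$ gives a term of squared norm at most $C\sum_{j<N}b_j^2=o_{\mathbb P}(N)$.
- The remaining terms have norm $O_{\mathbb P}(1)$.

So (5) holds, and Theorem 6 applies with $g_0=g$. Its conclusion extends to values at fixed times, since these are limits in probability of local averages.

**Logarithmic moment.** We may assume $\eta\ne0$. Then $w$ is bounded below on some interval, so $\int_0^1|X|$ also has a logarithmic moment. By Borel–Cantelli,
$$\sum_{j\in\mathbb Z}e^{-cj^2}\int_j^{j+1}\big(|X|+|\eta|*|X|\big)<\infty\quad\text{a.s. for every }c>0 .$$
Use this at both ends of $\Lambda_N$, with $\beta=\varphi*k_0$. It shows that $\tilde X=\varphi*X$ is well defined and that $\|\varphi*PX-P\tilde X\|=O_{\mathbb P}(1)$. Since $\beta$ has Gaussian decay at $-\infty$, it also shows that the last three terms of (10), convolved with $\beta$, have norm $O_{\mathbb P}(1)$ in $\mathcal H_N$. Hence
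$$A_NP\tilde X-PB\xi=P(k_0*\varphi*PE)+(\mathcal G\text{-measurable})+o_{\mathbb P}(\sqrt N).$$

Taylor's formula gives
$$\varphi*PE=\sum_{j<N}\sum_{k\ge0}c_{jk}\frac{\varphi^{(k)}(\cdot-j)}{k!},\qquad|c_{jk}|\le b_j .$$
Cauchy's estimate gives $|\varphi^{(k)}(t)|/k!\le C6^{-k}e^{-|t|}$. Put $r_j=\lceil\log^+b_j\rceil$. For $k\ge r_j$ we have $b_j\le e^k(1\wedge b_j)$. So the sum of all terms with $k\ge r_j$ has squared norm at most $C\sum_{j<N}(1\wedge b_j)^2=o_{\mathbb P}(N)$.

The other terms lie in the span of $\{\varphi^{(k)}(\cdot-j):j<N,\ k<r_j\}$. By dominated convergence $\mathbb Er_j\to0$, so this span has dimension $o_{\mathbb P}(N)$. The number of sequences $(r_j)_{j<N}$ with sum at most $\varepsilon N$ is $\binom{N+\lfloor\varepsilon N\rfloor}{N}$, whose exponential rate tends to $0$ with $\varepsilon$. Convolution with $k_0$ is bounded, so $\tilde X$ satisfies (5).

Theorem 6 gives $\hat\varphi/h(i\cdot)\in L^2$, which implies (C1) because $|h(iy)|\sim|y|$. It also gives the conditional independence for $\varphi*X-(\varphi*g)*\xi$. Let the variance of $\varphi$ tend to $0$. At each fixed time this process converges in probability to $X-g*\xi$. ∎

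**Proposition 11.** *In the same settings, (C2) holds, $X-M$ is independent of the noise, and $W(M)<\infty$ a.s.*

*Proof.* Choose $u_0>0$ with $|\mathbb Ee^{iuX_0}|\ge1/2$ for $|u|\le u_0$. By Proposition 10,
$$\mathbb E\,\big|\mathbb E[e^{iu(g*\xi)(0)}\mid\mathcal G_R]\big|\ge1/2\qquad(|u|\le u_0).$$
Let $R\to\infty$. On $\mathbb R$ we get $\iint(1-\cos(uxg(s)))\,\nu(dx)\,ds\le\log2$. Integration over $u$ gives (C2).

On $\mathbb Z^d$ we get $\prod_k|\mathbb Ee^{iug_kZ_0}|\ge1/2$. In the same way, $\sum_k\mathbb E[1\wedge g_k^2(Z_0-Z_0')^2]<\infty$ for an independent copy $Z_0'$. Fix a suitable value of $Z_0'$ and use $g\in\ell^2$ to obtain (C2).

The process $M-g*\xi$ is $\mathcal G_R$-measurable. So $Y=X-M$ is conditionally independent of the noise given $\mathcal G_R$, for every large $R$. Let $\Psi$ be a bounded function of the noise in a bounded window. With probability tending to one, that window contains no jump (on the lattice, no value) of size above $R$. Hence $\mathbb E[\Psi\mid\mathcal G_R]\to\mathbb E\Psi$ in $L^1$, and for bounded $\Phi$,
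$$\mathbb E[\Phi(Y)\Psi]=\mathbb E\big[\Phi(Y)\,\mathbb E[\Psi\mid\mathcal G_R]\big]\to\mathbb E\Phi(Y)\,\mathbb E\Psi .$$
This proves independence.

By independence and Fubini's theorem, there is a deterministic path $y$ with $W(M+y)<\infty$ a.s. Choose $K$ so that $\{W(M+y)\le K\}$ and $\{|M_0|\le K\}$ each have probability at least $3/4$. Integrating $W(M+y)$ over the first event gives
$$\tfrac12\int(|y_{-s}|-K)_+\,w(s)\,ds\le K .$$
Since $w$ is integrable, $W(y)<\infty$. Therefore $W(M)<\infty$ a.s. ∎

## 5. The moving average

**Lemma 12.** *Assume (C1) and (C2). Then $W(M)<\infty$ a.s. if and only if (C3) holds. In that case there is a constant $c$ such that $M$ solves (2) or, in continuous time, a version of $M$ solves (1) with $L_t$ replaced by $L_t+ct$.*

*Proof.* Write $x_r$ for the jump of $L$ at $r$, or for $Z_r$. Choose $K\ge1$ so that the expected number of $r$ with $|x_rg(-r)|>K$ is at most $1/2$. By (C2), replacing the threshold $1$ by $K$ changes $\Gamma$ by an integrable function. We make this replacement.

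Put
$$M^1_t=\sum_rx_rg(t-r)1\{|x_rg(t-r)|>K\}.$$
The process $M-M^1$ is stationary and square integrable, so $W(M-M^1)<\infty$. Also $W(M^1)\le\sum_r\Gamma(x_r,-r)$, which is a.s. finite under (C3).

Suppose (C3) fails. Choose $0\le\gamma_j\le1\wedge\Gamma$ such that $a_j=\iint\gamma_j\,d\nu\,ds$ is finite and tends to $\infty$. Let $\Omega_{r,u}$ be the event that $r$ gives the only nonzero term of $M^1_{-u}$. With $0/0=0$, put
$$Q_j=\sum_r\frac{\gamma_j}{\Gamma}(x_r,-r)\int|x_rg(-u-r)|\,1_{\Omega_{r,u}}\,w(u)\,du .$$
Then $Q_j\le W(M^1)$. Also $Q_j\le\sum_r\gamma_j(x_r,-r)$, so $\mathbb EQ_j^2\le a_j^2+a_j$. Mecke's formula, or independence on the lattice, gives $\mathbb EQ_j\ge a_j/2$. By the Paley–Zygmund inequality, $\mathbb P(W(M^1)=\infty)>0$.

Now assume (C3). In continuous time put
$$D_t=M_t-M_0-\int_0^t\eta*M-L_t .$$
For a bounded interval $I$, the process $\int_Ig(t-r)\,dL_r$ solves (1) with noise $1_I\,dL$. This follows from $g'=\eta*g+\delta_0$: use the stochastic Fubini theorem for the square integrable part of $L$, and treat the drift and the finitely many large jumps directly.

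Subtracting this process from $M$ shows that $D_t$ depends only on the noise outside $I$. By the zero–one law, $D_t$ is deterministic. It is additive and measurable in $t$, so $D_t=ct$. The equation then provides a càdlàg version of $M$.

On the lattice, $\alpha*g=\beta$, and the same argument shows that $\alpha*M-\beta*Z$ is constant. ∎

**Lemma 13.** *If $\eta$ has fading memory, $h(0)=0$ and a stationary solution exists, then $L_t/t\to0$ in probability.*

*Proof.* Since $\eta$ has total mass zero, integrating (10) over $\mathbb R$ gives
$$L_N=X_N-X_0-\int_0^NE+\int_N^\infty\eta*PX .$$
The first three terms are $o_{\mathbb P}(N)$ by stationarity and (11). The modulus of the last is stochastically dominated by
$$\sum_{j\ge0}\int_0^N|X_{-s}|\,w(s+j)\,ds\le\sum_{j<2N}b_j+CN\omega_NU_0\qquad(N\geq s_0),$$
where $\omega_N=\sum_{k\ge2}w(kN)$ and $U_k=\int_{kN}^{(k+1)N}|X_{-s}|\,ds$.

The $U_k$ are identically distributed. Concavity of $x\mapsto1\wedge x$ and fading memory give
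$$\mathbb E[1\wedge\omega_NU_0]\le\mathbb E\Big[1\wedge\sum_{k\ge2}w(kN)U_{k-1}\Big]\le\mathbb E\Big[1\wedge C\int_N^\infty|X_{-s}|\,w(s)\,ds\Big]\to0 .$$
Together with (11), this shows $L_N=o_{\mathbb P}(N)$. ∎

## 6. Proofs of the criteria

**Proof of Theorem 1.** Necessity follows from Propositions 10 and 11 and Lemmas 12 and 13.

Conversely, assume (C1)–(C4) and take $c$ from Lemma 12. If $h(0)\ne0$, then $M+m$ solves (1) for $m=-c/h(0)$. If $h(0)=0$, apply Lemma 13 to $L_t+ct$. With (C4) it gives $c=0$, and we take $m=0$.

For any stationary solution $X$, the process $Y=X-M-m$ is a stationary homogeneous solution. It is independent of $L$ by Proposition 11. Conversely, every such $Y$ gives a stationary solution.

If $h(iy)=0$, then $Y_t=\cos(yt+U)$, with an independent uniform phase $U$, shows that the solution is not unique.

Suppose $h$ has no imaginary zero. By Wiener's lemma, $\alpha$ has a convolution inverse $\alpha^{-1}$ that is a finite measure. Hence $g=\alpha^{-1}*k_0\in L^1$. Let $Y$ be a stationary homogeneous solution, and write (10) for $Y$ on $[-N,N)$. By (11), the right side has total variation $O_{\mathbb P}(1)$ uniformly over all unit intervals.

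Convolving with $g$ shows that $\sup_{|j|<N}\int_j^{j+1}|Y|$ is tight in $N$. So $\sup_j\int_j^{j+1}|Y|<\infty$ a.s. We may therefore convolve the equation with $k_0$ to get $\alpha*Y=0$. Fubini's theorem gives $Y=\alpha^{-1}*\alpha*Y=0$. ∎

**Proof of Theorem 2.** Part 1 follows from Propositions 10 and 11 and Lemma 12.

Let $X$ be an integrable stationary solution. Then $\mathbb EW(X)<\infty$, so part 1 applies. By independence, $M_0$ is integrable. For the infinitely divisible variable $M_0$, this is equivalent to the stated integral condition. Equation (1) shows that $L_1$ is integrable with $\mathbb EL_1=h(0)\mathbb EX_0$.

Conversely, the conditions make $M$ integrable, so Lemma 12 applies and $\mathbb EL_1+c=h(0)\mathbb EM_0$. If $h(0)=0$, this gives $c=0$. Otherwise add a constant to $M$ as before.

Uniqueness is proved as in Theorem 1, with integrability justifying the use of Fubini's theorem. ∎

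**Proof of Theorem 4.** Combine Propositions 10 and 11 with Lemma 12. Adding a constant $m$ to $M$ changes the intercept by $m\hat\alpha(0)$. If $Z_0$ is symmetric, then $M$ is an odd function of $Z$, so the constant in Lemma 12 is zero. ∎

**Proof of Corollary 5.** Here $|\hat\alpha(y)|\asymp|y|^2$ on $[-\pi,\pi]^d$, so (C1) means $d\ge5$. In that case $|g_k|\asymp(1+|k|)^{2-d}$. For large $|x|$, both $\sum_k1\wedge(xg_k)^2$ and $\sum_k|xg_k|\wedge(xg_k)^2$ are of order $|x|^{d/(d-2)}$. So (C2) is the stated moment condition, and it makes $M$ integrable. Taking expectations in Lemma 12 gives $\Delta M=Z-\mathbb EZ_0$. This proves sufficiency.

If $X$ is a stationary solution, then $Y=X-M$ satisfies $\Delta Y=\mathbb EZ_0$. The discrete derivatives of $Y$ are stationary harmonic functions, so they are constant in space by [3]. Thus $Y$ is affine and $\mathbb EZ_0=0$. ∎

## 7. Proof of Theorem 3

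We solve (1) exactly outside a sparse random set, and then push the error onto ever sparser sets. The scheme resembles the Runge-type constructions of Weiss [15] and of Slutsky, Sodin and Wennman [14]. In place of Runge's theorem we use the following lemma, a form of Schwartz's uniqueness theorem for mean-periodic functions [13].

Let $\ell\ge1$, let $\eta$ be supported in $[0,\ell-1]$, and put $a=\delta_0'-\eta$. Assume that the entire function $h$ has a zero. Call a nonconstant real polynomial $p$ a *divisor* if $h/p$ is entire.

For a divisor $p$, the function $h/p$ is the Laplace transform of a finite signed measure $d_p$ on $[0,\ell-1]$. Indeed, division by $z-\lambda$ is convolution with $e^{\lambda t}1\{t\ge0\}$, which keeps the support in this interval when the transform vanishes at $\lambda$.

**Lemma 14.** *The set $\mathcal D=\{d_p*v:\ p\text{ a divisor},\ v\in C_c^\infty(-3\ell,3\ell)\}$ is a linear space. Its closure in $L^1(\mathbb R)$ contains $L^1[-\ell,\ell]$.*

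*Proof.* If $p$ divides $q$, then $d_p*v=d_q*((q/p)(\partial)v)$. So any finitely many elements of $\mathcal D$ can be written with a common divisor, and $\mathcal D$ is linear.

Let $\psi\in L^\infty$ be such that $\psi(-\cdot)$ annihilates $\mathcal D$. Then $d_p*\psi=0$ on $(-3\ell,3\ell)$ for every divisor $p$, and hence $a*\psi=0$ there. Let $y$ vanish to the left of $-2\ell$, agree with $\psi$ on $[-2\ell,3\ell)$, and continue to the right as a solution of $a*y=0$. Then $y$ grows at most exponentially, and $F=a*y$ is supported in $[-2\ell,-\ell]$.

On $(-\ell,\infty)$, the function $d_p*y$ solves the ordinary differential equation $p(\partial)u=0$. It vanishes on $(-\ell,3\ell)$, so it has compact support. Writing $\mathcal L$ for the Laplace transform, $\mathcal LF/p$ is therefore entire for every divisor $p$. Hence $\mathcal Ly=\mathcal LF/h$ is entire.

An entire quotient of functions of exponential type has exponential type (Lindelöf). Since $\mathcal Ly$ is square integrable on a vertical line, the Paley–Wiener theorem shows that $y$ has compact support. Titchmarsh's convolution theorem, applied to $F=a*y$, shows that $y$ vanishes to the right of $-\ell$. So $\psi=0$ on $(-\ell,\ell)$, and the Hahn–Banach theorem finishes the proof. ∎

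**Set-up.** Put $\ell_0=1$, $T_j=2^{j+10}\ell_j$ and $\ell_{j+1}=2T_j$. Independently of $L$, take jointly stationary random sets $\Theta_0\supset\Theta_1\supset\cdots$, where $\Theta_j$ is a uniform translate of $T_j\mathbb Z$. Every process below is a translation-equivariant function of these sets and the increments of $L$, and so is stationary.

We construct deterministic measures $\eta_j$ on $[0,\ell_j-1]$ of total variation at most $2$, and càdlàg processes $X^j$. With $a_j=\delta_0'-\eta_j$, the error
$$E^j=a_j*X^j-dL$$
will be a locally integrable function supported in $\Theta_j+[-\ell_j,\ell_j]$.

Let $x_j$ be the fundamental solution of $a_j$ supported in $[0,\infty)$. By Gronwall's inequality, $|x_j(t)|\le e^{2t}$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define
$$\mathcal S_jf=\sum_{\theta\in\Theta_j}\zeta(\cdot-\theta-T_j)\,\big[x_j*(f1_{[\theta,\theta+T_j)})\big].$$
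Then $a_j*\mathcal S_jf-f$ is a locally bounded function supported in $\Theta_j+[0,\ell_j]$. For locally integrable $f$,

$$|\mathcal S_jf(t)|\le e^{2(T_j+1)}\int_{t-T_j-1}^t|f|.\tag{12}$$

Start with $\eta_0=-\delta_0$ and $X^0=\mathcal S_0(dL)$.

**Inductive step.** We maintain $\int e^{2u}|\eta_j+\delta_0|(du)<\varepsilon$. By Rouché's theorem, the characteristic function of $\eta_j$ then has a zero near $-1$.

Write $E^j=\sum_{\theta\in\Theta_j}e_\theta(\cdot-\theta)$ with $e_\theta\in L^1[-\ell_j,\ell_j]$. Approximate each $e_\theta$ by the nearest of the first $k$ elements of a fixed dense sequence in $\mathcal D$. Write these approximants as $d_p*v_\theta$, with one deterministic divisor $p$. By Lemma 14, the residual
$$r=E^j-\sum_\theta(d_p*v_\theta)(\cdot-\theta)$$
tends to $0$ in $L^1_{\rm loc}$ a.s. as $k\to\infty$.

For a small $\varepsilon_j>0$, put $\eta_{j+1}=\eta_j-\varepsilon_j\delta_{T_j}*d_p$. Then
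$$a_{j+1}=d_p*\big(p(\partial)\delta_0+\varepsilon_j\delta_{T_j}\big).$$
Define $u_\theta\in C_c^\infty(-3\ell_j,3\ell_j)$, for $\theta\in\Theta_j$, by backward recursion from the points of $\Theta_{j+1}$:
$$u_{\theta-T_j}=\begin{cases}0,&\theta\in\Theta_{j+1},\\-\varepsilon_j^{-1}\big(v_\theta+p(\partial)u_\theta\big),&\theta\in\Theta_j\setminus\Theta_{j+1}.\end{cases}$$
These functions may be huge, but differentiation does not enlarge their supports.

Let $V=\sum_\theta u_\theta(\cdot-\theta)$ and $f=r+\varepsilon_j\delta_{T_j}*d_p*X^j$. By construction, $a_{j+1}*(X^j+V)-dL-f$ is a smooth function supported in $\Theta_{j+1}+[-4\ell_j,4\ell_j]$. So
$$X^{j+1}=X^j+V-\mathcal S_{j+1}f$$
has an error of the required form.

**Choice of parameters.** Put
$$\bar X^j=|X^0|+\sum_{i<j}|X^{i+1}-X^i|,\qquad\bar\eta_j=\delta_0+\sum_{i<j}|\eta_{i+1}-\eta_i|.$$
Choose first $k$ large and then $\varepsilon_j$ small. We can ensure that $\int e^{2u}|\eta_{j+1}-\eta_j|(du)\le\varepsilon2^{-j-2}$. By (12), we can also ensure that, with probability at least $1-2^{-j}$,
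$$\sup_{|t|\le2\ell_{j+1}}|\mathcal S_{j+1}f(t)|\le2^{-j},\qquad\sup_{|t|\le\ell_j}\big(|\eta_{j+1}-\eta_j|*\bar X^j\big)(t)\le2^{-j}.$$

**Convergence.** The measure $\bar\eta_{j+1}$ is supported in $[0,\ell_j]\cup[T_j,T_j+\ell_j]$. So $E^j$, $V$ and $\bar\eta_{j+1}*|V|$ all vanish outside $\Theta_j+[-4\ell_j,4\ell_j]$. This set misses $[-\ell_j,\ell_j]$ with probability at least $1-2^{-j}$.

By Borel–Cantelli, a.s. for all large $j$, the following hold on $[-\ell_j,\ell_j]$:
$$E^j=0,\qquad|X^{j+1}-X^j|\le2^{-j},\qquad\bar\eta_{j+1}*\bar X^{j+1}-\bar\eta_j*\bar X^j\le3\cdot2^{-j}.$$
Thus $X^j$ converges locally uniformly to a stationary càdlàg process $X$, and $\eta_j\to\eta=-\delta_0+\kappa$ in total variation. Moreover $\bar\eta_\infty*\bar X^\infty$ is locally bounded. So $W(X)<\infty$, and $X$ solves (1) by dominated convergence.

**Failure of (C2).** On $\{\operatorname{Re}z\ge-2\}$ we have $|h(z)-z-1|<1/2$. So $h$ has exactly one zero $\lambda$ there, which is simple and lies in $(-3/2,-1/2)$. In particular (C1) holds. Subtracting the pole and applying the Paley–Wiener theorem gives
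$$g(t)=\frac{e^{\lambda t}}{h'(\lambda)}+e^{-2t}\rho(t)\quad(t>0),\qquad\rho\in L^2 .$$
Hence $|g(t)|\ge ce^{\lambda t}$ for all $t>0$ outside a set of finite measure. It follows that $\int1\wedge(xg)^2\ge c'\log|x|-C$ for large $|x|$. So (C2) fails when $\mathbb E\log^+|L_1|=\infty$. ∎
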